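\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\def\pf{\noindent{\bf Proof: \ }}

\title{The quotients of $L(L^p)$ that are $L^p$ operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$ and let $\cI$ be a non trivial closed ideal in the algebra $L(L^p)$ of operators on $L^p(0,1)$. We prove that $L(L^p)/\cI$ is isomorphic to a closed algebra of operators on some $L^p(\mu)$ if and only if $\cI$ is the ideal of compact operators. This solves, for $1<p<\infty$, the problem that motivated the work of Johnson and Schechtman on approximate identities in $L(L^p)$. The answer does not change if subspaces of $L^p(\mu)$, or quotients of $L^p(\mu)$, are allowed as representation spaces.
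\end{abstract}

\maketitle

\section{Introduction}

A quotient of a closed algebra of Hilbert space operators is again such an algebra. It is natural to ask how much of this survives on $L^p$ spaces, and the first algebra to look at is $L(L^p)$ itself, where $L^p=L^p(0,1)$. For $1<p\ne2<\infty$ this algebra has $2^{2^{\aleph_0}}$ closed ideals \cite{JS1}, and no classification of them is in sight. The non trivial ones lie between the compact operators $\cK$ and the largest ideal $\cM$, which consists of the operators through which the identity does not factor \cite{JMST}.

Say that a Banach algebra \emph{acts isomorphically} on a Banach space $Y$ if it admits a bounded homomorphism into $L(Y)$ that is bounded below. The homomorphism need not be unital or contractive. Johnson and Schechtman \cite{JS2} record the problem of deciding for which $\cI$ the algebra $L(L^p)/\cI$ acts isomorphically on some $L^p(\mu)$. The Calkin algebra $L(L^p)/\cK$ does \cite{BJ,BP}, and the proofs use an approximate identity of $\cK$. This led Phillips to ask which other ideals have approximate identities. It is shown in \cite{JS2} that for $1<p<\infty$ none does. That closes one route to a representation but leaves the problem itself open.

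Two general results are relevant. Le Merdy \cite{LM1} showed that every quotient of an $L^p$ operator algebra acts isometrically on a quotient of a subspace of an $L^p$ space. Gardella and Thiel \cite{GT} found, for $p\ne2$, quotients of the algebra of $p$-pseudofunctions on $\mathbb Z$ that have no contractive injective representation with closed range on an $L^p$ space; see also \cite[Example 4.7]{BP}. These examples depend on the rigidity of isometries and contractive idempotents, which is not available for isomorphic actions.

We solve the problem for $1<p<\infty$. In Section \ref{s:main} we prove that the Calkin algebra is the only non trivial quotient of $L(L^p)$ that acts isomorphically on an $L^p(\mu)$. The other quotients do not even act isomorphically on a subspace of an $L^p(\mu)$, or on a quotient of an $L^p(\mu)$. So both operations in Le Merdy's theorem are needed for each of them. We do not treat $p=1$.

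The proof compares norms of rows and columns of operators, a point of view taken from the theory of $p$-operator spaces \cite{Pi,LM2}. For $p>2$ we show that every quotient by a proper ideal larger than $\cK$ contains copies of duals of translation invariant subspaces of $L^p(\{-1,1\}^m)$, with their natural row and column norms. Some of these norms cannot occur among operators on an $L^p$ space. The copies come from a finite dimensional construction on a grid, given in Section \ref{s:grid}. In Section \ref{s:ideals} it is placed in $L(L^p)$ in one of two ways, according to whether the identity of $\ell^p$ factors through a member of the ideal.

The scalars may be real or complex. Throughout, $q=p/(p-1)$, $\langle f,g\rangle=\int fg$, $\Av$ is the average over a finite set, and $r_1,r_2,\dots$ are independent random signs. Standard facts about $L^p$, such as its type and cotype and the square function estimate for the Haar basis, are in \cite{AK}. We also use the following results, where $2<p<\infty$.
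\begin{itemize}
\item (Kadec--Pe\l czy\'nski \cite{KP}) A weakly null sequence in $L^p$ whose norms are bounded away from zero has a subsequence with complemented span that is equivalent to the unit vector basis of $\ell^2$ or of $\ell^p$. Hence the formal identity $i_{2,p}:\ell^2\to\ell^p$ factors through every non compact operator on $L^p$.
\item (Pe\l czy\'nski \cite{Pe}) The $\ell^p$ sum of a sequence of non zero finite dimensional Hilbert spaces is isomorphic to $\ell^p$.
\item (Rosenthal \cite{Ro}) Independent mean zero random variables satisfy
\[
\Big\|\sum\xi_i\Big\|_p\le K_p\Big(\sum\|\xi_i\|_p^p\Big)^{1/p}+K_p\Big(\sum\|\xi_i\|_2^2\Big)^{1/2}.
\]
\item (The dual form of Doob's inequality) If $\E_k$ are the conditional expectations of a filtration and $g_k\ge0$, then $\|\sum\E_kg_k\|_{p/2}\le\frac p2\|\sum g_k\|_{p/2}$.
\end{itemize}

\section{Representations of quotients of $L(L^p)$}\label{s:main}

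Our main result is

\begin{thm}\label{main}
Let $1<p<\infty$ and let $\cI$ be a proper closed ideal in $L(L^p)$. The following are equivalent.
\begin{enumerate}
\item $L(L^p)/\cI$ acts isomorphically on some $L^p(\mu)$.
\item $L(L^p)/\cI$ acts isomorphically on a subspace of some $L^p(\mu)$.
\item $L(L^p)/\cI$ acts isomorphically on a quotient of some $L^p(\mu)$.
\item $\cI=\{0\}$ or $\cI=\cK$.
\end{enumerate}
\end{thm}

The proof has two ingredients. In both, $G$ is a group $\{-1,1\}^m$ with the uniform probability, $\Gamma$ is the set of its non constant characters, $\Lambda$ is a non empty subset of $\Gamma$, and $E$ is the span of $\Lambda$ in $L^p(G)$.

\begin{prp}\label{copy}
Let $2<p<\infty$ and let $\cI$ be a closed ideal with $\cK\subsetneq\cI\subsetneq L(L^p)$. For all $G$ and $\Lambda$ there are operators $R_\chi\in L(L^p)$, $\chi\in\Gamma$, and a linear map $\Psi:L(L^p)\to L^p(G)^*$ with the following properties, where $C$ depends only on $p$.
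\begin{enumerate}
\item[(a)] $\Av_{g\in G}\|\sum_{\chi\in\Gamma}\chi(g)R_\chi x\|^p\le C^p\|x\|^p$ for all $x\in L^p$.
\item[(b)] $R_\chi\in\cI$ for $\chi\in\Gamma\setminus\Lambda$.
\item[(c)] $\Psi(R_\chi)(\psi)=\langle\chi,\psi\rangle$ for $\chi,\psi\in\Gamma$.
\item[(d)] For every $n\times k$ matrix $(D_{ij})$ over $L(L^p)$,
\[
\|(\Psi(D_{ij})):\ell^p_k(L^p(G))\to\ell^p_n\|\le\|(D_{ij}):\ell^p_k(L^p)\to\ell^p_n(L^p)\|.
\]
\item[(e)] $\Psi(D)$ vanishes on $E$ for every $D\in\cI$.
\end{enumerate}
\end{prp}

\begin{lem}\label{bad}
Let $2<p<\infty$ and $\delta>0$. There are $G$ and $\Lambda$ such that:
\begin{enumerate}
\item[(i)] If vectors $z_\chi\in L^q(\mu)$ satisfy $\|\sum_{\chi\in\Lambda}\langle F,\chi\rangle z_\chi\|\le\|F\|_q$ for all $F\in L^q(G)$, then $\Av_{\chi\in\Lambda}\|z_\chi\|^q\le\delta^q$.
\item[(ii)] For some $n$ there is a contraction $v:E\to\ell^p_n$ all of whose linear extensions to $L^p(G)$ have norm at least $1/\delta$.
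\end{enumerate}
\end{lem}

The lemma is proved at the end of this section, and the proposition in Sections \ref{s:grid} and \ref{s:ideals}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}: \ }
Clearly (1) implies (2) and (3). That (4) implies (1) is known \cite{BJ,BP}, and we recall the argument for $\cK$. An ultrapower $(L^p)_\cU$ over $\mathbb N$ is an $L^p$ space. The projection $P$ given by the weak limit commutes with every $T_\cU$, so $T\mapsto T_\cU(1-P)$ is a homomorphism, and it vanishes on $\cK$. Let $P_n$ be the partial sum projections of the Haar basis and let the unit vector $x_n$ almost norm $T(1-P_n)$. Testing on the weakly null sequence $(1-P_n)x_n$ gives $\|T_\cU(1-P)\|\ge\frac12\dist(T,\cK)$.

Now suppose that (4) fails, so that $\cK\subsetneq\cI$ and $p\ne2$. Suppose also that $Y$ is a subspace or a quotient of $L^p(\mu)$ and that $\pi:L(L^p)\to L(Y)$ is a homomorphism with
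\[
M^{-1}\dist(T,\cI)\le\|\pi(T)\|\le M\dist(T,\cI).
\]
Identify $L^p$ isometrically with $\ell^p(L^p)$, and let $U_i,V_i\in L(L^p)$ be the coordinate injections and the coordinate maps. Thus $V_iU_j=\delta_{ij}1$. In the first two cases below, take $G,\Lambda$ from Lemma \ref{bad} and $R_\chi,\Psi$ from Proposition \ref{copy}. We bound $\delta$ from below in terms of $p$ and $M$, which is absurd.

\bigskip\noindent
Case 1: $p>2$ and $Y$ is a quotient of $L^p(\mu)$.

\medskip
Here $Y^*\subset L^q(\mu)$. Write $\Lambda=\{\chi_1,\dots,\chi_k\}$ and $T=\sum_iR_{\chi_i}V_i$. For $D\in\cI$, properties (c), (d) and (e) give
\[
k=\sum_i\Psi((T-D)U_i)(\chi_i)\le\|T-D\|\,k^{1/p}.
\]
So there is a unit vector $y^*\in Y^*$ with $\|\pi(T)^*y^*\|\ge k^{1/q}/(2M)$. Put $z_i=\pi(R_{\chi_i})^*y^*$. For every choice of signs,
\[
\pi(T)^*y^*=\pi\Big(\sum_ir_iU_iV_i\Big)^*\sum_ir_i\pi(V_i)^*z_i.
\]
Since $L^q(\mu)$ has type $q$ with constant one, $\|\pi(T)^*y^*\|\le M^2(\sum\|z_i\|^q)^{1/q}$. Hence $(\Av_i\|z_i\|^q)^{1/q}\ge1/(2M^3)$. On the other hand, by (b),
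\[
\sum_{\chi\in\Lambda}\langle F,\chi\rangle\pi(R_\chi)=\pi\Big(\Av_gF(g)\sum_{\chi\in\Gamma}\chi(g)R_\chi\Big),
\]
and this has norm at most $MC\|F\|_q$ by (a). Lemma \ref{bad}(i) now gives $1/(2M^3)\le MC\delta$.

\bigskip\noindent
Case 2: $p>2$ and $Y\subset L^p(\mu)$.

\medskip
We first find $M_1$, depending only on $p$ and $M$, such that for all $T_1,\dots,T_n\in L(L^p)$ and $y\in Y$,
\begin{equation}\label{column}
M_1^{-1}\Big(\sum\|\pi(T_i)y\|^p\Big)^{1/p}\le\Big\|\pi\Big(\sum U_iT_i\Big)y\Big\|\le M_1\Big(\sum\|\pi(T_i)y\|^p\Big)^{1/p}.
\end{equation}
Put $y_i=\pi(T_i)y$ and $z=\sum\pi(U_i)y_i$. We have $y_i=\pi(V_i)\pi(U_i)y_i$ and $\sum r_i\pi(U_i)y_i=\pi(\sum r_iU_iV_i)z$. So cotype $p$ gives the left inequality with constant $M^2$.

For the right inequality take disjoint sets $A_1,\dots,A_n\subset\mathbb N$ of cardinality $k$. Choose $\sigma_i\in A_i$ uniformly, independently of each other and of the signs. Then
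\[
z=\pi\Big(\sum r_iU_iV_{\sigma_i}\Big)\sum r_i\pi(U_{\sigma_i})y_i.
\]
Applying Rosenthal's inequality at each point of the measure space, we get
\[
\|z\|\le K_pM^2\Big(\sum\|y_i\|^p\Big)^{1/p}+K_pM\sum_i\Big\|\Big(\frac1k\sum_{s\in A_i}|\pi(U_s)y_i|^2\Big)^{1/2}\Big\|_p.
\]
The $i$-th term of the last sum is at most
\[
k^{-1/2}\Big(\E\Big\|\pi\Big(\sum_{s\in A_i}r_sU_s\Big)y_i\Big\|^p\Big)^{1/p}\le Mk^{1/p-1/2}\|y_i\|.
\]
Letting $k\to\infty$ proves \eqref{column}.

Let $\|y\|=1$. Apply \eqref{column} to the operators $|G|^{-1/p}\sum_{\chi\in\Gamma}\chi(g)R_\chi$, $g\in G$. By (a) and (b),
\[
\Big(\Av_g\Big\|\sum_{\chi\in\Lambda}\chi(g)\pi(R_\chi)y\Big\|^p\Big)^{1/p}\le M_1MC.
\]
The left side is the norm of an element of $L^p(\mu;E)$. Apply to this element, pointwise, the contraction $v$ of Lemma \ref{bad}(ii). With $T_i=\sum_{\chi\in\Lambda}(v\chi)_iR_\chi$ we obtain $(\sum\|\pi(T_i)y\|^p)^{1/p}\le M_1MC$. By \eqref{column} again, $T=\sum U_iT_i$ satisfies $\dist(T,\cI)\le M_1^2M^2C$.

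For $D\in\cI$, the column $(\Psi(V_i(T-D)))_i$ is an operator from $L^p(G)$ to $\ell^p_n$. It extends $v$ by (c) and (e), and has norm at most $\|T-D\|$ by (d). Therefore $1/\delta\le M_1^2M^2C$.

\bigskip\noindent
Case 3: $1<p<2$.

\medskip
The map $S\mapsto\pi(S^*)^*$ is a homomorphism from $L(L^q)$ into $L(Y^*)$. It induces an isomorphic action of the quotient by $\{D^*:D\in\cI\}$. Since $Y^*$ is a quotient or a subspace of $L^q(\mu)$, this contradicts Case 1 or Case 2.
\qed

\medskip
Together with the results of \cite[Section 2]{JS2}, the theorem shows that an approximate identity is necessary for a representation, and not only convenient.

\begin{cor}
Let $1<p<\infty$ and let $\cI$ be a non trivial closed ideal in $L(L^p)$. Then $L(L^p)/\cI$ is isomorphic to an $L^p$ operator algebra if and only if $\cI$ has a left or a right approximate identity. In particular, for $p\ne2$, neither the simple algebra $L(L^p)/\cM$ nor the quotient by the strictly singular operators is isomorphic to an $L^p$ operator algebra.
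\end{cor}

For Lemma \ref{bad} we magnify an isometric defect by taking tensor powers, a device used in \cite{BDGJN} to produce uncomplemented subspaces.

\medskip
\noindent{\bf Proof of Lemma \ref{bad}: \ }
Let $G_0=\{-1,1\}^2$, let $\Lambda_0=\{\chi_1,\chi_2,\chi_3\}$ be its non constant characters, and let $E_0$ be their span, the space of mean zero functions. We take $G=G_0^s$ and $\Lambda=\Lambda_0^s$ for large $s$, so that $E=E_0^{\otimes s}$.

The identity $|z|^r=c_r\int_0^{2\pi}|\operatorname{Re}(e^{it}z)|^r\,dt$ shows that complex $L^q$ is real isometric to a subspace of a real $L^q$ space. It also shows that complexification preserves the norm of an operator between subspaces of $L^p$ spaces. So in (i), and in comparing $\alpha$ with $\beta$ below, we may use real scalars.

(i) Let $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ be a standard Gaussian vector and put $c=3^{q/2}\E|\gamma_1|^q$. Since $q<2$, any $z_1,z_2,z_3\in L^q(\mu)$ satisfy
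\begin{equation}\label{gauss}
\E\Big\|\sum\gamma_iz_i\Big\|^q=c\int\big(\Av_i|z_i|^2\big)^{q/2}d\mu\ge c\Av_i\|z_i\|^q.
\end{equation}
In particular $a_\gamma=\sum\gamma_i\chi_i$ has $\E\|a_\gamma\|_q^q=c$. Let $b_\gamma$ be $a_\gamma$ minus the constant nearest to it in $L^q(G_0)$. For $\gamma=(1,1,1)$ the values of $a_\gamma$ are $3,-1,-1,-1$, and the nearest constant is not zero because $3^{q-1}\ne3$. So $\|b_\gamma\|_q<\|a_\gamma\|_q$ on a non empty open set of $\gamma$, and $\E\|b_\gamma\|_q^q=\rho c$ with $\rho<1$.

Apply the hypothesis of (i) to $F=b_{\gamma^1}\otimes\dots\otimes b_{\gamma^s}$, with independent $\gamma^l$. The coefficient of $F$ at $\chi_{i_1}\otimes\dots\otimes\chi_{i_s}$ is $\prod_l\gamma^l_{i_l}$. Using \eqref{gauss} $s$ times, we get $c^s\Av_\chi\|z_\chi\|^q\le(\rho c)^s$. This gives (i) for large $s$.

(ii) Label the points of $G_0$ by $1,2,3,4$. Define $u_0:L^p(G_0)\to\ell^p_6$ by $u_0f=(f(a)-f(b))$, where $(a,b)$ runs over the ordered pairs of distinct elements of $\{1,2,3\}$. Let $\alpha=\|u_0\|$ and $\beta=\|u_0|_{E_0}\|$. We claim that $\beta<\alpha$.

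Otherwise $u_0$ attains its norm at some $0\ne f\in E_0$, and then $f(4)=0$. Adding a common constant to $f(1),f(2),f(3)$ does not change $u_0f$, so
\[
\sum_{a\le3}|f(a)|^{p-2}f(a)=0=\sum_{a\le3}f(a).
\]
Since $(x+y)^{p-1}>x^{p-1}+y^{p-1}$ for $x,y>0$, one of the three values is zero. We may thus assume that $f=(1,-1,0,0)$. Replacing the third value by a small $t$ increases $\|u_0f\|^p$ by $2p(p-1)t^2+o(t^2)$, and increases $\|f\|^p$ by only $|t|^p/4$. This contradiction proves the claim.

By Fubini's theorem, $v=\beta^{-s}u_0^{\otimes s}|_E$ is a contraction. Let $u$ extend it. The group $S_3^s$ acts isometrically on the domain and on the range, preserves $E$, and commutes with $u_0^{\otimes s}$. Average $u$ over this group, and then antisymmetrize in each of the $s$ pairs $(a,b)$. The result is an equivariant extension $u'$ of $v$ with $\|u'\|\le\|u\|$.

If $f$ does not depend on the $l$-th variable, then $u'f$ is both symmetric and antisymmetric in the $l$-th pair, so $u'f=0$. Such functions span a complement of $E$, and $u_0^{\otimes s}$ also vanishes on them. Hence $u'=\beta^{-s}u_0^{\otimes s}$ and $\|u\|\ge(\alpha/\beta)^s$.
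\qed

\section{Operators indexed by a grid}\label{s:grid}

Fix $2<p<\infty$, $G$ and $\Lambda$. We build many copies of $L^p(G)$ on one probability space, indexed by the points of a grid. The copies of a character outside $\Lambda$ will be almost orthonormal. The copies of a character in $\Lambda$ will be sums of disjoint pieces of small support, each piece being shared along a line of the grid.

Fix an integer $d>8(p+2)/(p-2)$ and put $\e=1/(3d|G|)$. Given $N$, let $n$ be the least multiple of $|G|$ with $n\ge\e^pN^{p-1}$, and put $\eta=(Nn)^{1/p}/N$. As $N\to\infty$ we have $\eta\to\e$ and $n/N\to\infty$. We consider only $N$ so large that
\[
n>N>\max(9,|G|),\qquad \Big(\frac n{n-1}\Big)^N\le4,\qquad \e\le\eta\le\frac32\e.
\]
Let $\Omega=\{1,\dots,n\}^N$. A \emph{line in direction $j$} is a set of $n$ points of $\Omega$ that differ only in the $j$-th coordinate.

Let $\Xi$ be the finite probability space of the following experiment. First choose a uniformly random injection $J:\Lambda\to\{1,\dots,N\}$. Put $H_j=\ker\chi$ if $j=J(\chi)$, and $H_j=G$ if $j$ is not in the range of $J$. Then choose maps $\rho_j:\{1,\dots,n\}\to H_j$ independently, each uniformly among the maps that take every value equally often. For $\om\in\Omega$ and $\chi\in\Gamma$ define
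\[
\theta_\om=\prod_{j=1}^N\rho_j(\om_j),\qquad\chi_\om=\chi\circ\theta_\om,\qquad (T_\chi x)(\om)=\langle x,\chi_\om\rangle\quad(x\in L^p(\Xi)).
\]

Condition on $J$. Some $H_j$ equals $G$, and multiplying that $\rho_j$ by an element of $G$ preserves the distribution. So each $\theta_\om$ is uniform on $G$, and $\chi_\om\perp\psi_{\om'}$ for all $\om,\om'$ when $\chi\ne\psi$.

Next, $\chi\in\Gamma$ is trivial on $H_j$ only if $\chi\in\Lambda$ and $j=J(\chi)$. In all other cases $\chi\circ\rho_j$ is a uniformly random vector of signs with sum zero. Its covariance matrix has off diagonal entries $-1/(n-1)$ and norm $n/(n-1)$. Taking tensor products of these matrices gives
\begin{equation}\label{outside}
\|T_\chi x\|_{\ell^2(\Omega)}\le2\|x\|_2\qquad(\chi\in\Gamma\setminus\Lambda).
\end{equation}
If $\om_j\ne\om'_j$, the same description gives $|\langle\chi_\om,\chi_{\om'}\rangle|\le\frac1N+\frac1{n-1}\le\frac2N$ for every $\chi\in\Gamma$, since $\chi$ is trivial on $H_j$ with probability at most $1/N$. Estimating the row sums of the Gram matrix, we get
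\begin{equation}\label{few}
\sum_{\om\in S}\sum_{\chi\in\Gamma}|T_\chi x(\om)|^2\le3\|x\|_2^2\qquad(S\subset\Omega,\ |S|\le N).
\end{equation}

Now let $\chi\in\Lambda$. The events $B_j=\{J(\chi)=j\}$ partition $\Xi$ into sets of measure $1/N$. If $\ell$ is a line in direction $j$, then $x_\ell=1_{B_j}\chi_\om$ does not depend on the choice of $\om\in\ell$, and it has mean zero. With $c(\ell)=N\langle x,x_\ell\rangle$ we have
\begin{equation}\label{lines}
\chi_\om=\sum_{\ell\ni\om}x_\ell,\qquad T_\chi x(\om)=\frac1N\sum_{\ell\ni\om}c(\ell).
\end{equation}
The argument for \eqref{outside}, carried out on $B_j$, shows that the sum of $|c(\ell)|^2$ over the lines in direction $j$ is at most $4\E(|x|^2\mid B_j)$. Hence
\begin{equation}\label{coeff}
\sum_\ell|c(\ell)|^r\le2^rN\|x\|_r^r\qquad(r=2,p).
\end{equation}
As a function of $\om$, the term of direction $j$ in \eqref{lines} is constant in $\om_j$ and has sum zero in each of the other variables. These $N$ functions are therefore orthogonal in $\ell^2(\Omega)$, and
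\begin{equation}\label{inside}
\|T_\chi x\|_{\ell^2(\Omega)}^2=\frac n{N^2}\sum_\ell|c(\ell)|^2\le\frac{4n}N\|x\|_2^2\qquad(\chi\in\Lambda).
\end{equation}

The main estimate has a constant that depends on neither $G$ nor $\Lambda$.

\begin{prp}\label{grid}
For all large $N$ and all $x\in L^p(\Xi)$,
\[
\Big(\sum_{\om\in\Omega}\Av_{g\in G}\Big|\sum_{\chi\in\Gamma}\chi(g)T_\chi x(\om)\Big|^p\Big)^{1/p}\le4\|x\|_p.
\]
\end{prp}

Its proof uses a combinatorial fact.

\begin{claim}\label{peel}
Let $\kappa>1$ and let $S\subset\Omega$ have $|S|<\kappa^d$. The pairs $(\om,\ell)$ with $\om\in S\cap\ell$ can be labelled \emph{heavy} or \emph{light} so that each point occurs in fewer than $d$ heavy pairs and each line occurs in fewer than $\kappa$ light pairs.
\end{claim}

\pf
Call a line \emph{rich} for a set $S'$ if it contains at least $\kappa$ points of $S'$. If $S'\ne\emptyset$ and each of its points lies on at least $e$ rich lines, then $|S'|\ge\kappa^e$. This follows by induction on $e$: a rich line in direction $j$ meets at least $\kappa$ of the slices $S'\cap\{\om_j=s\}$, and each of these slices satisfies the hypothesis with $e-1$.

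So the points of $S$ can be removed one at a time, always taking a point $\om$ that lies on fewer than $d$ lines that are rich for the current set. Label $(\om,\ell)$ heavy for these lines and light for the others. A line occurs in light pairs only after fewer than $\kappa$ of its points remain.
\qed

\medskip
\noindent{\bf Proof of Proposition \ref{grid}: \ }
Let $\|x\|_p=1$, and let $S_0$ be the set of $\om$ with $\max_\chi|T_\chi x(\om)|>N^{-1/4}$. By \eqref{few}, $|S_0|<N$.

Keeping $S_0$ fixed, consider the operator $y\mapsto(\sum_\chi T_\chi y(\om)\chi)_{\om\in S_0}$. By \eqref{few} it has norm at most $2$ from $L^2(\Xi)$ to $\ell^2(S_0;L^2(G))$. Since
\[
\sum_{\chi\in\Gamma}\chi(g)T_\chi y(\om)=\E(y\mid\theta_\om=g)-\E y,
\]
it also has norm at most $2$ from $L^\infty(\Xi)$ to $\ell^\infty(S_0;L^\infty(G))$. By interpolation, $S_0$ contributes at most $2$ to the norm we are estimating. It remains to show that, uniformly in $x$ as $N\to\infty$,
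\begin{equation}\label{tail}
\|T_\chi x\|_{\ell^p(\Omega\setminus S_0)}\le|G|^{-1}+o(1)\qquad(\chi\in\Gamma).
\end{equation}
For $\chi\notin\Lambda$, the $p$-th power of the left side is at most $4N^{-(p-2)/4}$, by \eqref{outside}.

Let $\chi\in\Lambda$ and $a=T_\chi x$. By \eqref{inside}, $\|a\|_2^2\le4\eta^pN^{p-2}\le N^{p-2}$. So the points where $|a|\le N^{-2}$ contribute at most $N^{-(p-2)}$ to $\sum|a|^p$. The set $S$ of the other points of $\Omega\setminus S_0$ has $|S|\le N^{p+2}<\kappa^d$, where $\kappa=N^{(p-2)/8}$. Apply Claim \ref{peel}, and split the sum in \eqref{lines} as $a=a'+a''$ on $S$, using the heavy and the light pairs respectively. By \eqref{coeff},
\[
\|a'\|_p^p\le\Big(\frac dN\Big)^p\sum_\om\sum_{\ell\ni\om}|c(\ell)|^p\le\Big(\frac{2d}N\Big)^pnN=(2d\eta)^p\le|G|^{-p}.
\]
By the Cauchy--Schwarz inequality and \eqref{coeff},
\[
\|a''\|_2^2\le\frac1N\sum_{(\om,\ell)\text{ light}}|c(\ell)|^2\le4\kappa.
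\]
On $S$ we have $|a|\le|a'|+\min(|a''|,N^{-1/4})$. The $p$-th powers of the last term add up to at most $4\kappa N^{-(p-2)/4}=4/\kappa$. This proves \eqref{tail}.
\qed

\section{The two kinds of ideals in $L(L^p)$, $p>2$}\label{s:ideals}

We now prove Proposition \ref{copy}. Carry out the construction of Section \ref{s:grid} with $N=N_k=2^k$, for all $k$ large enough for Proposition \ref{grid} to apply. Write $n_k,\eta_k,\Omega_k,\Xi_k,T^k_\chi$ for the resulting objects. From now on $\Xi$ is the atomless probability space $\prod_k\Xi_k$ and $\Omega$ is the disjoint union of the $\Omega_k$. Put $Q_kx=\E(x\mid\Xi_k)-\E x$. By orthogonality, and then by interpolation with $L^\infty$,
\begin{equation}\label{Q}
\sum_k\|Q_kx\|_2^2\le\|x\|_2^2,\qquad\sum_k\|Q_kx\|_p^p\le2^p\|x\|_p^p.
\end{equation}
Fix a free ultrafilter $\cU$ on the set of indices $k$.

\bigskip\noindent
Case 1: The identity of $\ell^p$ factors through no member of $\cI$.

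\medskip
Identify $L^p$ isometrically with $L^p(\Xi)$. Choose an isometry $\iota:\ell^p(\Omega)\to L^p$ and a contraction $P:L^p\to\ell^p(\Omega)$ with $P\iota=1$. Define
\[
R_\chi x=\iota\big((T_\chi^kQ_kx)_k\big),\qquad
\Psi(D)(f)=\lim_{\cU}\Av_{\om\in\Omega_k}\big(PD(f\circ\theta_\om)\big)(\om).
\]
Proposition \ref{grid} and \eqref{Q} give (a) with $C=8$; in particular each $R_\chi$ is bounded. If $\chi\notin\Lambda$, then \eqref{outside} and \eqref{Q} show that $R_\chi$ factors through $i_{2,p}$. Since $\cI$ contains a non compact operator, (b) follows. Property (c) holds because $(T^k_\chi\psi_\om)(\om)=\langle\chi,\psi\rangle$. Property (d) holds because $f\mapsto f\circ\theta_\om$ is an isometry and evaluation at $\om$ has norm one.

To prove (e), let $D\in\cI$ and $\chi\in\Lambda$. There are $N_k|\Omega_k|/n_k$ lines in $\Omega_k$, and $\|x_\ell\|_p=N_k^{-1/p}$. So \eqref{lines} and H\"older's inequality give
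\[
\Big|\Av_{\om\in\Omega_k}(PD\chi_\om)(\om)\Big|
\le\frac{N_k}{n_k}\,n_k^{1/q}\max_{\ell\subset\Omega_k}\|PDx_\ell\|
=\frac1{\eta_k}\max_{\ell\subset\Omega_k}\frac{\|PDx_\ell\|}{\|x_\ell\|}.
\]
Suppose that $\Psi(D)(\chi)\ne0$. Since $\eta_k\ge\e$, there are unit vectors $y_i$, whose supports have measures tending to zero, with $\inf\|PDy_i\|>0$. After passing to a subsequence, $(y_i)$ is equivalent to the unit vector basis of $\ell^p$. Then $(PDy_i)$ is weakly null in $\ell^p(\Omega)$, so a further subsequence is equivalent to that basis and has complemented span. Thus the identity of $\ell^p$ factors through $D$, contrary to assumption.

\bigskip\noindent
Case 2: The identity of $\ell^p$ factors through some member of $\cI$.

\medskip
Put $\lambda_k=1/(N_kn_k)$. On a standard probability space $\Sigma$ take independent symmetric $\{-1,0,1\}$-valued variables $\xi_\om$, $\om\in\Omega$, with $\Pr(\xi_\om\ne0)=\lambda_k$ for $\om\in\Omega_k$. The functions $e_\om=\lambda_k^{-1/p}\xi_\om$ and $e_\om^*=\lambda_k^{-1/q}\xi_\om$ are biorthogonal, and are normalized in $L^p$ and $L^q$ respectively. With $w_k=\lambda_k^{1/2-1/p}$ we have
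\[
\|e_\om\|_2=w_k,\qquad\|e_\om^*\|_2=1/w_k,\qquad w_k\sqrt{n_k/N_k}=\eta_k,\qquad\sum_kw_k<\infty.
\]
By \eqref{outside} and \eqref{inside},
\begin{equation}\label{weight}
w_k\|T^k_\chi:L^2(\Xi_k)\to\ell^2(\Omega_k)\|\le2\eta_k\le|G|^{-1}\qquad(\chi\in\Gamma).
\end{equation}

By means of fixed isometries, regard the members of $L(L^p)$ as operators from $X=L^p([0,1]\times\Xi)$ to $Z=L^p([0,1]\times\Sigma)$. Let $\cD_k$ be the set of dyadic intervals of length $2^{-k}$, and let $\E_k$ be the corresponding conditional expectation. For $x\in X$ let $x_k=(\E_k\otimes Q_k)x$, viewed as a function from $[0,1]$ to $L^p(\Xi_k)$. By \eqref{Q}, Jensen's inequality and the dual Doob inequality,
\begin{equation}\label{xk}
\sum_k\|x_k\|^p\le2^p\|x\|^p,\qquad
\Big\|\Big(\sum_k\|x_k(t)\|_2^2\Big)^{1/2}\Big\|_{L^p(dt)}\le\sqrt{p/2}\,\|x\|.
\end{equation}
For functions $a_k:[0,1]\to\ell^p(\Omega_k)$, Rosenthal's inequality at each $t$ gives
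\begin{multline}\label{ros}
\Big\|\sum_k\sum_{\om\in\Omega_k}a_k(t)(\om)e_\om\Big\|_Z\\
\le K_p\Big(\sum_k\int\|a_k(t)\|_p^p\,dt\Big)^{1/p}
+K_p\Big\|\Big(\sum_kw_k^2\|a_k(t)\|_2^2\Big)^{1/2}\Big\|_{L^p(dt)},
\end{multline}
and the series converges when the right side is finite. Define
\begin{align*}
R_\chi x&=\sum_k\sum_{\om\in\Omega_k}\big(T^k_\chi x_k(t)\big)(\om)\,e_\om,\\
\Psi(D)(f)&=\lim_\cU\Av_{\om\in\Omega_k}\beta^D_k(f\circ\theta_\om,e_\om^*),
\qquad\beta_k^D(a,b)=\sum_{A\in\cD_k}\langle D(1_A\otimes a),1_A\otimes b\rangle.
\end{align*}

Apply \eqref{ros} to $a_k=\sum_\chi\chi(g)T^k_\chi x_k$ and take the $L^p$ norm in $g$. Proposition \ref{grid}, \eqref{weight} and \eqref{xk} give (a) with $C=K_p(8+\sqrt{p/2})$.

Let $W$ be the $\ell^p$ sum over $k$ of the spaces of $\cD_k$-measurable functions in $L^p([0,1];\ell^2(\Omega_k))$. It is an $\ell^p$ sum of finite dimensional Hilbert spaces, so it is isomorphic to $\ell^p$. If $\chi\notin\Lambda$, then $x\mapsto(T^k_\chi x_k)_k$ is bounded from $X$ to $W$, by \eqref{outside} and \eqref{xk}. The right side of \eqref{ros} is at most $K_p(1+\sum w_k)\|(a_k)\|_W$. Hence $R_\chi$ factors through $\ell^p$, which proves (b).

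For $A\in\cD_k$ and $\om\in\Omega_k$ we have $\langle R_\chi(1_A\otimes\psi_\om),1_A\otimes e_\om^*\rangle=|A|\langle\chi,\psi\rangle$, which gives (c). Also, $\Psi(D)$ is a limit of averages of compositions of $D$ with the isometries $f\mapsto2^{k/p}1_A\otimes(f\circ\theta_\om)$ and the norm one functionals $2^{k/q}1_A\otimes e_\om^*$. This gives (d).

To prove (e), let $D\in\cI$ and $\chi\in\Lambda$. For a line $\ell\subset\Omega_k$ put $y_\ell=\Av_{\om\in\ell}e_\om^*$. In each direction $j$ choose a uniformly random line $\ell_j$, independently of the signs $r_j$, and let
\[
a=\sum_jr_jx_{\ell_j},\qquad b=\sum_jr_jy_{\ell_j}.
\]
By \eqref{lines}, the expected value of $\beta^D_k(a,b)$ is $\Av_{\om\in\Omega_k}\beta_k^D(\chi_\om,e_\om^*)$. For every outcome, $a$ is a $\pm1$-valued function on $\Xi_k$ with mean zero. Since distinct lines share at most one point,
\[
\|b\|_2^2\le\frac{N_kn_k+N_k^2}{n_k^2w_k^2}\le\frac2{\eta_k^2}\le\frac2{\e^2}.
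\]
For each $k$ choose an outcome $(a_k,b_k)$ that maximizes $|\beta^D_k(a,b)|$. The $a_k$ are independent and the $b_k$ are orthogonal. Since $\cI$ is a proper ideal containing $\cK$, Lemma \ref{diag} below shows that $\beta_k^D(a_k,b_k)\to0$. So $\Psi(D)(\chi)=0$, and Proposition \ref{copy} is proved.
\qed

\medskip
The lemma is a variant of the Haar system arguments of Gamlen and Gaudet \cite{GG} and Andrew \cite{An}.

\begin{lem}\label{diag}
Let $D:X\to Z$ be bounded. Let $(a_k)$ be independent symmetric $\pm1$-valued variables on $\Xi$, and let $(b_k)$ be a bounded orthogonal sequence in $L^2(\Sigma)$. If $\beta_k^D(a_k,b_k)\not\to0$, then there are $V:L^p\to X$ and $U:Z\to L^p$ such that $UDV$ is a compact perturbation of an invertible operator.
\end{lem}

\pf
Let $\varphi_k$ be the function equal to $2^k\langle D(1_A\otimes a_k),1_A\otimes b_k\rangle$ on each $A\in\cD_k$. These functions are uniformly bounded, and $\int\varphi_k=\beta_k^D(a_k,b_k)$. Restrict $k$ to a subsequence along which $\varphi_k$ converges weak$^*$ to some $\varphi\ne0$. After multiplying $D$ by a scalar, we may assume that $\operatorname{Re}\varphi\ge2$ on a set $F$ of positive measure.

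Let $F'\subset F$ have positive measure. We claim that for all large $k$ there is a real function $\sigma$ with $|\sigma|=1_{F'}$ and
\begin{equation}\label{large}
\operatorname{Re}\langle D(\sigma\otimes a_k),\sigma\otimes b_k\rangle\ge|F'|.
\end{equation}
Indeed, let $F''$ be a finite union of dyadic intervals. For large $k$, averaging over signs gives a $\cD_k$-measurable $\tau:[0,1]\to\{-1,1\}$ with
\[
\operatorname{Re}\langle D(\tau1_{F''}\otimes a_k),\tau1_{F''}\otimes b_k\rangle\ge\operatorname{Re}\int_{F''}\varphi_k.
\]
The right side tends to $\operatorname{Re}\int_{F''}\varphi$. If $|F'\triangle F''|$ is small, replacing $F''$ by $F'$ changes the left side by little, uniformly in $k$ and $\tau$. So $\sigma=\tau1_{F'}$ works.

By orthogonality and dominated convergence, $\sigma\otimes a_k\to0$ weakly in $X$ and $\sigma\otimes b_k\to0$ weakly in $Z^*$, uniformly over $|\sigma|\le1$.

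Let $(h_i)$ be the Haar basis, normalized in $L^\infty$. Fix a map from $F$ to $[0,1]$ that carries normalized Lebesgue measure to Lebesgue measure, and let $F_i$ be the preimage of the support of $h_i$. Choose recursively $k_1<k_2<\cdots$ and functions $\sigma_i$ satisfying \eqref{large} for $F_i$ and $k_i$. By the weak convergence just noted, we can arrange that $u_i=\sigma_i\otimes a_{k_i}$ and $u_i^*=\sigma_i\otimes b_{k_i}$ satisfy
\begin{equation}\label{off}
\sum_{i\ne j}\frac{|\langle Du_i,u_j^*\rangle|}{\|h_i\|_p\|h_j\|_q}<\infty.
\end{equation}

By Khintchine's inequality, $\|\sum c_iu_i\|_p$ is at most a constant times $\|(\sum|c_i|^21_{F_i})^{1/2}\|_p$. Since $q<2$ and the $b_k$ are orthogonal and bounded in $L^2$, the same estimate holds for $\sum c_iu_i^*$ with $q$ in place of $p$. The square function estimate for the Haar basis now shows that $Vh_i=u_i$ and $U^*h_i=u_i^*$ define bounded operators $V:L^p\to X$ and $U^*:L^q\to Z^*$.

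By \eqref{off}, $UDV$ differs by a nuclear operator from an operator that is diagonal in the Haar basis. By \eqref{large}, the diagonal entries have real part at least $|F|$. Since the Haar basis is unconditional, the diagonal operator is invertible.
\qed

\bigskip
We end with two remarks. First, Theorem \ref{main} becomes false if the representation is only required to be injective. For $p>2$, the elements $(x_n)_\cU$ of $(L^p)_\cU$ with $\lim_\cU\|x_n\|_2=0$ form a closed sublattice, hence an $L^p$ space. It is invariant under $L(L^p)$, by the Kadec--Pe\l czy\'nski dichotomy and because no operator maps the unit vector basis of $\ell^p$ to that of $\ell^2$; compare \cite{Bo}. The kernel of this representation is a proper ideal that contains the Rademacher projection.

Second, the introduction of \cite{GT} attributes to Junge's habilitation thesis the statement that the algebras acting isometrically on subspaces of $L^p$ spaces are closed under quotients. In that form the statement conflicts with Theorem \ref{main}. We have not consulted the thesis, but the following check, independent of Sections \ref{s:grid} and \ref{s:ideals}, shows that the quoted form cannot hold.

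Let $q<2$, take $G,\Lambda$ from Lemma \ref{bad} with $\delta<1$, let $H=L^q(G)$, and let $H_0$ be the span of all characters outside $\Lambda$. On the $\ell^q$ sum of $\ell^q(H)$ and the scalars, consider the algebra of operators
\[
(x,t)\mapsto((a\otimes1)x+tw,\,0),\qquad a\in L(\ell^q),\ w\in\ell^q(H).
\]
Those with $a=0$ and $w\in\ell^q(H_0)$ form an ideal. Suppose that the quotient acts isometrically, by $\pi$, on a subspace of $L^q(\mu)$. Write $\Lambda=\{\chi_1,\dots,\chi_k\}$. The element $w=(\chi_1,\dots,\chi_k,0,\dots)$ has quotient norm $k^{1/q}$. Let the unit vector $y$ almost norm $\pi(w)$, and put $z_\chi=\pi(\chi,0,0,\dots)y$. Type $q$ gives $\|\pi(w)y\|^q\le\sum_\chi\|z_\chi\|^q$, while the $z_\chi$ satisfy the hypothesis of Lemma \ref{bad}(i). This is a contradiction.

\end{document}
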